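\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\renewcommand{\k}{\Bbbk}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\tE}{\widetilde{E}}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
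\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{A converse to the main theorem of homological projective duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orthogonal linear sections of homologically projectively dual categories have a semiorthogonal component in common. We prove the converse: any two smooth projective varieties with a common component, and in particular any two derived equivalent varieties, are orthogonal linear sections of a dual pair of smooth and proper Lefschetz categories. For Calabi--Yau varieties we show that the pair can be chosen with full rectangular Lefschetz exceptional collections exactly when one relation between line bundle twists and spherical twists holds. This pair has a universal property, which allows one to recognize homological projective duality on a single linear section. When the spherical objects are vector bundles satisfying natural vanishing conditions, the relation forces the Calabi--Yau variety to be a linear section of a Fano variety with canonical singularities.
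\end{abstract}

\maketitle

\section{Introduction}

\subsection{Homological projective duality}
A \emph{Lefschetz category} over $\P(V)$ is a $\P(V)$-linear category with a semiorthogonal decomposition
\[
  \mA=\langle \mA_0,\mA_1(1),\ldots,\mA_{m-1}(m-1)\rangle,\qquad \mA_0\supset\mA_1\supset\ldots\supset\mA_{m-1}.
\]
The subcategory $\mA_0$ is its \emph{center} and $m$ is its \emph{length}. It is \emph{rectangular} if all $\mA_i$ coincide. Kuznetsov's homological projective duality (HPD) \cite{Ku07}, in the generality of \cite{Pe}, attaches to $\mA$ a Lefschetz category $\mA^\natural$ over $\P(V^\vee)$. Its main theorem concerns linear sections: for every subspace $W\subset V^\vee$ a natural functor
\[
  \psi\colon \mA^\natural_{\P(W)}\to\mA_{\P(W^\perp)}
\]
identifies a semiorthogonal component of the source with one of the target. If $\mA$ is rectangular of length $\dim W$, then $\psi$ is an equivalence.

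Many known relations between derived categories are explained by this theorem \cite{Ku14,Th}. The best known is the equivalence between Calabi--Yau threefold sections of $\mathrm{Gr}(2,7)$ and of the Pfaffian variety \cite{Ku06,BC}. In this paper we answer two questions about the opposite direction. The first is which relations between derived categories come from HPD. The second is whether a dual pair is determined by its linear sections. The latter is a practical matter. Pirozhkov \cite[\S5.1]{Pi}, discussing his candidate for the dual of $\mathrm{Gr}(2,2n)$, points out that no universal property of the dual category is known, so that a candidate has to be compared directly with the universal hyperplane section.

\subsection{Common components}
The answer to the first question is: all of them, with arbitrary polarizations.

\begin{theorem}\label{thm:A}
Let $X\to\P(U)$ and $Y\to\P(W)$ be morphisms from smooth projective varieties, where $\dim U,\dim W\ge2$. Let $\Psi\colon\mC_Y\to\mC_X$ be an equivalence between admissible subcategories of $D(Y)$ and $D(X)$. Put $V=U\oplus W^\vee$, so that $W\subset V^\vee$ and $W^\perp=U$. Then there exist a smooth and proper Lefschetz category $\mA$ over $\P(V)$ and equivalences
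\[
  \mA_{\P(U)}\simeq D(X),\qquad \mA^\natural_{\P(W)}\simeq D(Y),
\]
linear over $\P(U)$ and $\P(W)$, under which $\psi$ is equal to $\Psi$ on $\mC_Y$ and vanishes on $\mC_Y^\perp$. If $\mC_X=D(X)$ and $\mC_Y=D(Y)$, then $\mA$ is rectangular.
\end{theorem}

\subsection{Calabi--Yau pairs}
The category in Theorem~\ref{thm:A} is noncommutative in general, and its center is large. In the classical examples the center is generated by a few exceptional objects. For Calabi--Yau varieties we can say exactly when this happens. Here a \emph{Calabi--Yau variety} is a smooth projective variety $X$ of dimension $n\ge2$ with $\omega_X\simeq\O_X$ and $H^1(\O_X)=0$.

\begin{definition}\label{def:extension}
Let $X$ be a Calabi--Yau variety, $L$ a globally generated line bundle, and $E_1,\ldots,E_r\in D(X)$ spherical objects. A \emph{Lefschetz extension} of $(X,L,E_\bullet)$ of length $m$ consists of:
\begin{itemize}
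\item a smooth and proper rectangular Lefschetz category $\mA$ of length $m$ over some $\P(V)$, whose center is generated by an exceptional collection $\tE_1,\ldots,\tE_r$;
\item an $m$-dimensional subspace $W\subset V^\vee$ and an isomorphism $V^\vee/W\simeq H^0(X,L)$;
\item a $\P(W^\perp)$-linear equivalence $\mA_{\P(W^\perp)}\simeq D(X)$ such that restriction sends $\tE_i$ to $E_i$ and induces isomorphisms $\RHom(\tE_i,\tE_j)\simeq\RHom(E_i,E_j)$ for $i<j$.
\end{itemize}
Its \emph{coordinate algebra} is $\bigoplus_{k\ge0}\RHom(\tE,\tE(k))$, where $\tE=\bigoplus\tE_i$. The extension is a \emph{cone} if this graded dg algebra is quasi-isomorphic to $\Lambda'[x]$ for some graded dg algebra $\Lambda'$ and a variable $x$ of weight one.
\end{definition}

The model is a Fano variety of index $m$ with a full rectangular Lefschetz exceptional collection of length $m$, in which $X$ is a linearly normal section of codimension $m$. Write $T_{E}$ for the twist in a spherical object $E$.

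\begin{theorem}\label{thm:B}
Let $X$ and $Y$ be Calabi--Yau varieties with globally generated line bundles $L$ and $M$. Let $\Phi\colon D(X)\to D(Y)$ be an equivalence and let $E_1,\ldots,E_r\in D(X)$ be spherical objects. Assume that
\begin{equation}\label{eq:relation}
  (-\otimes L)\circ T_{E_1}\circ\cdots\circ T_{E_r}\circ\Phi^{-1}\circ(-\otimes M)\circ\Phi\;\simeq\;[2].
\end{equation}
\begin{enumerate}
\item There is a Lefschetz extension $(\mA,W)$ of $(X,L,E_\bullet)$ of length $h^0(M)$ such that $(\mA^\natural,W^\perp)$ is a Lefschetz extension of $(Y,M,\Phi E_\bullet)$ of length $h^0(L)$, and $\psi=\Phi^{-1}$.
\item This extension is universal. If $\tL$ is its coordinate algebra, then the coordinate algebra of any Lefschetz extension $(\mA',W')$ of $(X,L,E_\bullet)$ is quasi-isomorphic to $\tL\otimes_{\Sym W}\Sym W'$ for a canonical linear map $W\to W'$.
\item Let $\mA'$ and $\mB'$ be any Lefschetz extensions of $(X,L,E_\bullet)$ and $(Y,M,\Phi E_\bullet)$, of lengths $h^0(M)$ and $h^0(L)$, which are not cones. Then $\mA'$ and $\mB'$ are homologically projectively dual, for a suitable duality between their ambient spaces.
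\end{enumerate}
Conversely, the conclusion of part \textup{(1)} implies the relation \eqref{eq:relation}.
\end{theorem}

The relation \eqref{eq:relation} is of the kind predicted by mirror symmetry when the K\"ahler moduli space is a sphere with two large volume points and $r$ conifold points; see \cite{Do} for the Pfaffian--Grassmannian pair. For that pair $h^0(L)=14$ and $h^0(M)=7$, and the theorem rebuilds $\mathrm{Gr}(2,7)\subset\P^{20}$ and its dual from the two threefolds. The bundle $M$ is allowed to be trivial, and then $X$ is a hyperplane section of $\mA$.

The ambient category often comes from an actual variety. A relation among autoequivalences then has consequences for the projective geometry of $X$.

\begin{corollary}\label{cor:fano}
In the situation of Theorem~\ref{thm:B} assume that $L$ is ample, that the $E_i$ are vector bundles, and that $\Ext^{>0}(E_i,E_j\otimes L^k)=0$ whenever $k>0$, or $k=0$ and $i<j$. Put $l=h^0(Y,M)$. Then there is a Gorenstein Fano variety $\widetilde X$ of dimension $n+l$ with canonical singularities and $\omega_{\widetilde X}\simeq\O(-l)$, such that $X$ is cut out by $l$ sections of $\O(1)$ and $\O(1)|_X\simeq L$. In each dimension such varieties $X$ form a bounded family.
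\end{corollary}

\subsection{Comparison with related results}
Dual pairs are usually found starting from the ambient variety, by explicit kernels \cite{Ku06} or by variation of GIT \cite{BDFIK,RS}. We start from the linear sections and construct the ambient categories.

Theorem~\ref{thm:A} is similar in spirit to Segal's theorem that every autoequivalence is a spherical twist \cite{Seg}. Its proof combines the resolved cones of Kuznetsov and Perry \cite{KP} with gluing of dg categories \cite{Or16}. The interplay of HPD with blow-ups, which suggests the gluing, was studied in \cite{CT,JL}.

The closest predecessors of Theorem~\ref{thm:B} concern a single anticanonical divisor, that is, trivial $M$. Bondal and Polishchuk \cite{BP} recover noncommutative planes from elliptic curves, and Okawa and Ueda \cite{OU} extend this to acyclic spherical helices. Seidel \cite{Sei} develops noncommutative anticanonical divisors and pencils, together with an obstruction theory for them. Nordskova and Van den Bergh \cite{NV} study exceptional collections on Fano threefolds through spherical twists on K3 surfaces. What we add is the whole linear system $|M|$, the linear structure over $\P(V)$, and the duality itself. The proof uses two further known ideas. Lemma~\ref{lem:koszul} is a form of Orlov's comparison between projective varieties and graded singularity categories \cite{Or09}. The passage from central elements of an algebra to deformations of its Koszul dual reverses the construction of Eisenbud's operators \cite{Ei}; for intersections of quadrics it underlies \cite{Ka}.

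We do not prove the conjecture of \cite{Pi}. The Lefschetz decomposition of $\mathrm{Gr}(2,2n)$ is not rectangular, so Theorem~\ref{thm:B} does not apply to it.

\subsection{Structure of the paper}
Section~\ref{sec:reminder} recalls HPD and shows that the relation \eqref{eq:relation} is necessary. Theorem~\ref{thm:A} is proved in Section~\ref{sec:gluing}. Section~\ref{sec:algebras} contains the facts on graded dg algebras which we need in Section~\ref{sec:monodromy} to prove Theorem~\ref{thm:B}. Corollary~\ref{cor:fano} is deduced in Section~\ref{sec:fano}, and Section~\ref{sec:questions} lists two questions.

\subsection{Notation and conventions}
The base field $\k$ is algebraically closed of characteristic zero. Categories are idempotent-complete and enhanced, as in \cite{Pe}; so are functors, equivalences and isomorphisms of functors. Functors and tensor products are derived. We write $D(X)$ and $D(A)$ for perfect complexes on a variety and over a dg algebra. Projective bundles parametrize lines. Graded dg algebras have a \emph{weight} in addition to the cohomological degree, and $N(k)_i=N_{i+k}$. Statements about the weights of a module refer to its cohomology. Generators of polynomial rings have weight one and degree zero.

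\section{Reminder on homological projective duality}\label{sec:reminder}

\subsection{Linear sections}
Let $\mA$ be a smooth and proper Lefschetz category over $\P(V)$ of length $m<\dim V$. For a subspace $W\subset V^\vee$ let $\iota\colon\mathbf H_W\hookrightarrow\P(V)\times\P(W)$ be the incidence divisor, and let $\mH_W(\mA)$ be the base change of $\mA$ to $\mathbf H_W$. There is a $\P(W)$-linear decomposition
\begin{equation}\label{eq:hpd}
  \mH_W(\mA)=\langle\mA^\natural_{\P(W)},\ \mA_1(1)\boxtimes D(\P(W)),\ \ldots,\ \mA_{m-1}(m-1)\boxtimes D(\P(W))\rangle.
\end{equation}
For $W=V^\vee$ this is the definition of $\mA^\natural$, and the general case follows by base change. An object $b$ lies in the first component if and only if $\iota_*b\in\mA_0\boxtimes D(\P(W))$. Taking $\dim W=1$, we see that the fiber of $\mA^\natural$ at a point vanishes if and only if the corresponding hyperplane section of $\mA$ is generated by $\mA_1(1),\ldots,\mA_{m-1}(m-1)$.

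Let $j\colon\P(W^\perp)\times\P(W)\hookrightarrow\mathbf H_W$ be the inclusion and $\pi$ the projection of this product to $\P(W^\perp)$. The functor from the introduction is $\psi=\pi_*j^*$.

\begin{theorem}[{\cite[Th.~6.3]{Ku07}, \cite[Th.~8.7]{Pe}}]\label{thm:hpd}
The category $\mA^\natural$ is a smooth and proper Lefschetz category over $\P(V^\vee)$, and its (left) dual is $\mA$. Sending $a\in\mA_0$ to the projection of $\iota^*(a\boxtimes\O)$ identifies $\mA_0$ with the center of $\mA^\natural$. If $\mA$ is rectangular, then $\mA^\natural$ is rectangular of length $\dim V-m$, and $\psi$ is an equivalence whenever $\dim W=m$.
\end{theorem}

\subsection{Spherical twists}\label{ssec:spherical}
Let $E_1,\ldots,E_r$ be spherical objects on a Calabi--Yau variety $X$ of dimension $n$. Put $E=\bigoplus E_i$ and $\I=\bigoplus\k\cdot\id_{E_i}$, and consider the \emph{directed algebra}
\[
  A=\I\oplus\bigoplus_{i<j}\RHom(E_i,E_j)\ \subset\ \REnd(E).
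\]
It is smooth and proper, and its Hochschild homology is $\I$, in degree zero. Let $F=-\otimes_AE\colon D(A)\to D(X)$, with adjoints $F^L$ and $F^R$. By \cite{Ba} the functor $F$ is spherical, with twist
\[
  T:=\Cone(FF^R\to\id)\simeq T_{E_1}\circ\cdots\circ T_{E_r}.
\]
As for any spherical functor \cite{AL}, the composition
\begin{equation}\label{eq:AL}
  F^LT\to F^LFF^R[1]\to F^R[1]
\end{equation}
is an isomorphism. We also have an isomorphism of $A$-bimodules
\begin{equation}\label{eq:cotwist}
  \Cone(A\to\REnd(E))\simeq A^\vee[-n].
\end{equation}
Indeed, Serre duality gives a map $\REnd(E)\to A^\vee[-n]$. Its restriction to $A$ vanishes, because $\RHom_{A^e}(A,A^\vee)$ is dual to Hochschild homology. The induced map from the cone is an isomorphism on cohomology since the $E_i$ are spherical.

The next proposition gives the last assertion of Theorem~\ref{thm:B}. Relations of this kind are familiar from examples \cite{Do}.

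\begin{proposition}\label{prop:necessary}
Let $\mA$ be rectangular of length $l=\dim W$. Let $F\colon\mA_0\to\mA_{\P(W^\perp)}$ be the restriction and $T=\Cone(FF^R\to\id)$. Denote by $\sigma$ and $\rho$ the twists by $\O_{\P(W^\perp)}(1)$ and $\O_{\P(W)}(1)$. Then $\sigma T\psi\rho\simeq\psi[2]$. Moreover, $\psi^{-1}F$ is the restriction functor from the center of $\mA^\natural$ to $\mA^\natural_{\P(W)}$.
\end{proposition}

\begin{proof}
For $b\in\mA^\natural_{\P(W)}$ let $\beta(b)\in\mA_0$ be the pushforward of $\iota_*b$ along $\P(W)$. The embedding $j$ is the zero locus of a regular section of the bundle $\O(1)\boxtimes\Omega^1_{\P(W)}(1)$ of rank $l-1$. By the Koszul resolution, the cone of $b\to j_*j^*b$ is an extension of shifts of objects $b\otimes(\O(-i)\boxtimes G_i)$ with $1\le i\le l-1$. These are right orthogonal to the pullback of $\mA_0$ by \eqref{eq:hpd}. Hence the natural map $\beta\to F^R\psi$ is an isomorphism. Passing to left adjoints gives the second claim.

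Now apply $\pi_*j^*$ to the triangle $\iota^*\iota_*b\to b\to b(-1,-1)[2]$. We get a functorial triangle
\[
  F\beta(b)\to\psi(b)\to\sigma^{-1}\psi\rho^{-1}(b)[2],
\]
whose first arrow is adjoint to the isomorphism above. Thus $T\psi\simeq\sigma^{-1}\psi\rho^{-1}[2]$.
\end{proof}

\section{Duality by gluing}\label{sec:gluing}

In this section we prove Theorem~\ref{thm:A}. Put $l=\dim W$, and let $L$ and $M$ be the pullbacks of $\O(1)$ to $X$ and $Y$. Let $\mathrm{pr}\colon D(X)\to\mC_X$ be left adjoint to the inclusion, and set
\[
  \Phi(c)=\Psi^{-1}\mathrm{pr}(c\otimes L[1]),\qquad \mC=\mC_X\otimes L^{-1},\qquad\mP={}^\perp\mC,\qquad\mQ=\mC_Y^\perp.
\]
The functor $\Phi\colon D(X)\to D(Y)$ kills $\mP$ and identifies $\mC$ with $\mC_Y$. It induces an isomorphism on $\RHom(c',c)$ for all $c'\in D(X)$ and $c\in\mC$.

\subsection{The category}
Let $\mathcal V=\ker(W^\vee\otimes\O_Y\to M)$. Consider the projective bundles
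\[
  q\colon K=\P_X(L^{-1}\oplus W^\vee\otimes\O)\to X,\qquad r\colon H=\P_Y(\mathcal V)\to Y,
\]
with fibers $\P^l$ and $\P^{l-2}$. Both map to $\P(V)$. The first contains $X\times\P(W^\vee)$ as a divisor, and the second is a divisor in $Y\times\P(W^\vee)$. Two restrictions and $\Phi$ give a $\P(V)$-linear functor
\[
  g\colon D(K)\to D(X\times\P(W^\vee))\xrightarrow{\Phi\boxtimes\id}D(Y\times\P(W^\vee))\to D(H),\qquad gq^*\simeq r^*\Phi.
\]
We define $\mA$ as the gluing along $g$, that is, the category of triples $(a,h,h\to ga)$. It has a $\P(V)$-linear decomposition
\[
  \mA=\langle D(K),D(H)\rangle,\qquad \RHom_\mA(a,h)=\RHom_H(ga,h),
\]
and it is smooth and proper \cite{Or16}. Let $I(a)=\Cone(a\to ga)[-1]$ be the right mutation of $a\in D(K)$ through $D(H)$. For $a,a'\in D(K)$ and $h\in D(H)$ we have
\begin{equation}\label{eq:I}
  \RHom(Ia,h)=0,\qquad\RHom(Ia,Ia')=\RHom(Ia,a')=\RHom(a,a').
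\end{equation}

\begin{remark}
If $X=Y$ and $\Phi=\id$, then $\mA$ is the derived category of the blow-up of $K$ along $H$. This blow-up is a $\P^{l-1}$-bundle over $\P_X(L^{-1}\oplus M)$. In general the twists by $L$ and $M$ do not commute and there is no such variety, but the corresponding decomposition survives.
\end{remark}

\begin{lemma}\label{lem:lefschetz}
The category $\mA$ has a Lefschetz decomposition with
\begin{gather*}
  \mA_0=\ldots=\mA_{l-2}=\langle q^*D(X),\ r^*\mQ(1),\ Iq^*\mC(1)\rangle,\\
  \mA_{l-1}=\langle q^*D(X),\ Iq^*\mC(1)\rangle,\qquad \mA_l=q^*\mP.
\end{gather*}
\end{lemma}

\begin{proof}
We use \eqref{eq:I}, the equality $q^*\mP=Iq^*\mP$, and the vanishings
\[
  q_*\O(-k)=0\quad(1\le k\le l),\qquad r_*\O(-k)=0\quad(1\le k\le l-2).
\]
Let us check that no term of the sequence receives morphisms from a later one.

For the target $q^*D(X)(j)$ this follows from the first vanishing, since there are no morphisms from $D(H)$ to $D(K)$.

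For the target $r^*\mQ(j)$, $1\le j\le l-1$, sources in the image of $I$ give zero. The remaining sources are $q^*D(X)(i)$ with $j\le i\le l-1$ and $r^*\mQ(i)$ with $j<i\le l-1$. If $i>j$ we use the second vanishing. If $i=j$ we use $\RHom(\mC_Y,\mQ)=0$.

Finally, take the target $Iq^*c(j)$ with $c\in\mC$ and $1\le j\le l$. Sources in the image of $I$ give zero by the first vanishing or by $\RHom(\mP,\mC)=0$. The other sources with twist $j<i\le l-1$ are orthogonal to both $q^*c(j)$ and $r^*\Phi c(j)$. For the source $q^*c'(j)$ we get the shifted cone of the isomorphism $\RHom(c',c)\to\RHom(\Phi c',\Phi c)$.

It remains to prove generation. The span of the sequence contains $q^*D(X)(k)$ for $0\le k\le l-1$. Using $Iq^*\mC(k)$ and $r^*\mQ(k)$ we obtain $r^*D(Y)(k)$ for $1\le k\le l-1$, and these generate $D(H)$. Then $Iq^*\mC(l)$ and $q^*\mP(l)$ give $q^*D(X)(l)$, so the span contains $D(K)$.
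\end{proof}

The length is at most $l+1<\dim V$, and the decomposition is rectangular if $\mP$ and $\mQ$ vanish. The image of $H$ is disjoint from $\P(U)$, while the preimage of $\P(U)$ in $K$ is the section $\P_X(L^{-1})=X$, of the expected codimension. Hence $\mA_{\P(U)}\simeq D(X)$.

\subsection{The dual section}
By base change, $\mH_W(\mA)$ is the gluing of $D(K')$ and $D(H')$, where $K'\subset K\times\P(W)$ and $H'\subset H\times\P(W)$ are the incidence divisors. Let $q'$ and $r'$ be their projections to $X\times\P(W)$ and $Y\times\P(W)$, and put
\[
  \mathsf Q=q'^*D(X\times\P(W)),\qquad\mathsf R=r'^*D(Y\times\P(W)).
\]
The map $q'$ is a $\P^{l-1}$-bundle, so $D(K')=\langle\mathsf Q(1),\ldots,\mathsf Q(l)\rangle$. The divisor $H'$ is defined by a regular section of $\mathcal V^\vee\boxtimes\O(1)$ which vanishes on the graph $\gamma\colon Y\to Y\times\P(W)$. Let $s\colon H\to H'$ be the inclusion of the preimage of this graph. By \cite[Prop.~2.10]{Or06} the functor $d\mapsto s_*r^*d(1)$ embeds $D(Y)$ as a subcategory $\mathsf Y$, and
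\[
  D(H')=\langle\mathsf Y,\mathsf R(2),\ldots,\mathsf R(l-1)\rangle.
\]
This embedding is $\P(W)$-linear. Mutating $\mathsf Q(l)$ through $D(H')$, we get
\[
  \mH_W(\mA)=\langle\mathsf Q(1),\ldots,\mathsf Q(l-1),\ \mathsf Y,\ \mathsf R(2),\ldots,\mathsf R(l-1),\ I\mathsf Q(l)\rangle.
\]
As in the last paragraph of the proof of Lemma~\ref{lem:lefschetz}, the components other than $\mathsf Y$ span the same subcategory as $\mA_k(k)\boxtimes D(\P(W))$, $1\le k\le l$. By \eqref{eq:hpd}, the category $\mA^\natural_{\P(W)}$ is the left mutation of $\mathsf Y$ through $\mathsf Q(1),\ldots,\mathsf Q(l-1)$. So it is $\P(W)$-linearly equivalent to $D(Y)$.

To compute $\psi$, take $d\in D(Y)$ and $G\in D(X\times\P(W))$. Then
\[
  \RHom(q'^*G(k),\,s_*r^*d(1))=\RHom\big((\Phi\boxtimes\id)G,\ \gamma_*(d\otimes r_*\O(1-k))\big).
\]
This vanishes for $2\le k\le l-1$. For $k=1$ it is represented by $G_d=(\Phi^R\boxtimes\id)\gamma_*d$. Hence the mutation of $s_*r^*d(1)$ is
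\[
  b=\Cone\big(q'^*G_d(1)\to s_*r^*d(1)\big).
\]
The functor $j^*$ kills $D(H')$, so $j^*b=G_d\otimes L[1]$ and $\psi(b)=\Phi^R(d)\otimes L[1]$. This is $\Psi(d)$ for $d\in\mC_Y$ and zero for $d\in\mQ$. Theorem~\ref{thm:A} is proved.

\section{Graded algebras}\label{sec:algebras}

Fix a directed algebra $A$ as in Subsection~\ref{ssec:spherical}. In this section $\Lambda$ is a dg algebra in weights $\ge0$, with $\Lambda_0=A$ and with finite-dimensional total cohomology in each weight.

\subsection{Coordinate algebras}
Let $N$ be a graded $\Lambda$-module whose weights are bounded below and whose cohomology is finite-dimensional in each weight. For every $j$ there is a triangle
\[
  N^{\le j}\to N\to N^{>j},
\]
where $N^{\le j}$ lies in the thick subcategory generated by $\Lambda(-i)$, $i\le j$, and $N^{>j}$ has weights $>j$. To construct it, kill the lowest weight $i$ by the map $N_i\otimes_A\Lambda(-i)\to N$, and repeat. The triangle is functorial because its outer terms lie in semiorthogonal subcategories. Looking at the lowest weight of $N^{>j}$, we see that $N=N^{\le j}$ if and only if $N\otimes_\Lambda A$ has weights $\le j$.

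Suppose now that $\Lambda$ is an algebra over $S=\Sym V^\vee$ and is perfect as an $S$-module. Let $\Lambda^\infty=\mathrm R\Gamma(V\setminus0,\Lambda)$. Let $D(\P(V),\Lambda)$ be the $\P(V)$-linear category obtained by localizing perfect graded $\Lambda$-modules to $V\setminus0$. It is generated by the objects $\Lambda(k)$, and in it $\RHom(\Lambda(i),\Lambda(j))=\Lambda^\infty_{j-i}$.

We say that $\Lambda$ has \emph{index} $a\ge0$ if $\Cone(\Lambda\to\Lambda^\infty)$ has weights $\le-a$. By Serre vanishing the weights of this cone are bounded above. For $0\ne x\in V^\vee$, passing to the derived quotient $\Lambda/x$ raises the top weight by exactly one. Therefore
\begin{equation}\label{eq:index}
  \Lambda\text{ has index }a+1\iff\Lambda/x\text{ has index }a.
\end{equation}
The category attached to $\Lambda/x$ is the hyperplane section of $D(\P(V),\Lambda)$.

\begin{lemma}\label{lem:regular}
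Let $\Lambda$ have index $a\ge1$. Then any $a$ consecutive twists of $\Lambda$ generate semiorthogonal copies of $D(A)$ in $D(\P(V),\Lambda)$. They generate the whole category if and only if $A\otimes_\Lambda A$ has weights $\le a$.
\end{lemma}

\begin{proof}
The first claim is immediate. Put $P=A^{\le a}$. If $P=A$, then $P$ vanishes after localization. As $A^{\le0}=\Lambda$, this gives $\Lambda\in\langle\Lambda(-a),\ldots,\Lambda(-1)\rangle$. By induction this subcategory contains $\Lambda(k)$ for all $k\ge-a$, and by the Koszul complex on $\P(V)$ for all $k$.

Conversely, since the index is $a$, in the localized category $\RHom(\Lambda(-j),P)=P_j$ for all $j\ge1$. This vanishes for $1\le j\le a$. If these $a$ twists generate, then $P$ localizes to zero. So $P_j=0$ for all $j\ge1$, which means $P=A$.
\end{proof}

The implication ``if'' also holds for $a=0$, when it says that the category is zero.

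\subsection{Central elements}
We write $\HH^j(\Lambda)_w$ for the weight $w$ part of Hochschild cohomology, and $\HH^j(\Lambda/P)_w$ for the version relative to a polynomial ring $P$.

\begin{lemma}\label{lem:center}
Let $P\subset S$ be graded polynomial rings and let $\Lambda$ be a graded dg $P$-algebra with $\HH^{<0}(\Lambda/P)=0$. Then the graded $S$-algebra structures on $\Lambda$ extending the given one correspond, up to quasi-isomorphism, to homomorphisms of graded $P$-algebras $S\to\HH^0(\Lambda/P)$. The same holds for linear structures on a category with an action of graded $P$-modules.
\end{lemma}

\begin{proof}
The Hochschild complex $C$ is the center of $\Lambda$, or of its category of modules. So the structures in question are maps $S\to C$ of $E_2$-algebras in graded $P$-modules \cite[\S\S4.8.5, 5.3.1]{Lu}. Since $S$ sits in degree zero, such a map factors uniquely through the truncation $\tau^{\le0}C$, which is the ordinary commutative ring $\HH^0(\Lambda/P)$.
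\end{proof}

\subsection{The algebra of a spherical sequence}
Let $(X,L,E_\bullet)$ be as in Definition~\ref{def:extension}. Put
\[
  \Lambda(X,L,E_\bullet)=A\oplus\bigoplus_{k>0}\RHom(E,E\otimes L^k).
\]
This is an algebra over $\Sym H^0(L)$, perfect as a module. Its localization is $\bigoplus_{k\in\Z}\RHom(E,E\otimes L^k)$, so it has index $0$.

\begin{lemma}\label{lem:HHpositive}
Let $\Lambda=\Lambda(X,L,E_\bullet)$, and assume that the objects $E\otimes L^k$, $k\in\Z$, generate $D(X)$. Then for all $w\ge0$
\[
  \HH^{<0}(\Lambda)_w=0,\qquad\HH^0(\Lambda)_w=H^0(X,L^w),
\]
and $\HH^1(\Lambda)_0$ is spanned by the Euler derivation.
\end{lemma}

\begin{proof}
Let $X^\circ$ be the complement of the zero section in $L^{-1}$. By assumption, perfect graded $\Lambda^\infty$-modules are the $\mathbb G_m$-equivariant perfect complexes on $X^\circ$. As $\Lambda^\infty\otimes_\Lambda\Lambda^\infty=\Lambda^\infty$, the Hochschild--Kostant--Rosenberg theorem gives
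\[
  \HH^j(\Lambda,\Lambda^\infty)=\HH^j(\Lambda^\infty)=\bigoplus_{p+q=j}H^q(X^\circ,\wedge^pT_{X^\circ}).
\]
The bimodule $C=\Cone(\Lambda\to\Lambda^\infty)$ has weights $\le0$, while the bar resolution of $\Lambda$ is generated in weights $\ge0$. So $\HH^*(\Lambda,C)_w=0$ for $w>0$, and $\HH^*(\Lambda,C)_0=\HH^*(A,C_0)$. By \eqref{eq:cotwist} the latter is concentrated in degree $n\ge2$. Thus $\HH^j(\Lambda)_w=\HH^j(\Lambda^\infty)_w$ for $j\le1$ and $w\ge0$. It remains to note that $H^1(\O_X)=0$, and that $H^0(T_X)=H^0(\Omega_X^{n-1})=0$ by Hodge symmetry and Serre duality.
\end{proof}

\section{Duality from the monodromy relation}\label{sec:monodromy}

In this section we prove Theorem~\ref{thm:B}. We identify $D(Y)$ with $D(X)$ by $\Phi$, and denote the twists by $L$ and $M$ by $\sigma$ and $\rho$. The relation reads $\sigma T\rho\simeq[2]$. Put
\begin{gather*}
  \Lambda=\Lambda(X,L,E_\bullet),\qquad\Gamma=\Lambda(Y,M,\Phi E_\bullet),\\
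  U=H^0(L)^\vee,\qquad W=H^0(M)^\vee,\qquad l=\dim W.
\end{gather*}
Thus $\Lambda$ is an algebra over $\Sym U^\vee$, and $\Gamma$ is an algebra over $R=\Sym W^\vee$.

The plan is as follows. The relation makes $\Lambda$ and $\Gamma$ Koszul dual. The sections of $M$, being central in $\Gamma$, then define a deformation of $\Lambda$ with $l$ parameters. We show that the sections of $L$ remain central in this deformation, and that it is the coordinate algebra of the required extension.

\subsection{Basic observations}
We first check the hypothesis of Lemma~\ref{lem:HHpositive} for both algebras.

\begin{lemma}\label{lem:generation}
The objects $\rho^kE$, $k\in\Z$, generate $D(X)$, and so do the objects $\sigma^kE$. In particular $\Phi E$ has full support on $Y$.
\end{lemma}

\begin{proof}
Let $c\in D(X)$. Iterating $\id\to T$ gives a morphism
\[
  \rho^kc\to(T\rho)^kc\simeq\sigma^{-k}c[2k]
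\]
whose cone lies in the thick subcategory generated by the $\rho^jE$. The cohomology sheaves of $\rho^kc$ lie in a range independent of $k$, because $\Phi$ and $\Phi^{-1}$ have bounded amplitude. So the morphism vanishes for $k\gg0$, and $\rho^kc[1]$ is a summand of the cone. The second claim follows in the same way from $\sigma T\simeq\rho^{-1}[2]$.
\end{proof}

\subsection{Koszul duality}
Let $\mathcal N$ be the derived category of graded $\Gamma$-modules with finite-dimensional cohomology. Its objects of weight zero form $D(A)$. Put $N\langle1\rangle=N(-1)[2]$.

\begin{lemma}\label{lem:koszul}
The graded dg algebra $\bigoplus_k\RHom_\Gamma(A,A\langle k\rangle)$ is quasi-isomorphic to $\Lambda$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the localization functor from perfect graded $\Gamma$-modules to $D(X)$, so that $\lambda(\Gamma(k))=\rho^kE$. If $P$ is built from $\Gamma(k)$ with $k\ge1$, then by the definition of $\Gamma$
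\begin{equation}\label{eq:weightzero}
  P_0\simeq F^R\lambda(P).
\end{equation}
For $N\in\mathcal N$ of weights $\le0$ put $\Theta(N)=\lambda(N^{\le0})$. On $D(A)$ this functor is $F$.

Suppose that $N$ has weights $\le-1$, and put $c=\lambda(N^{\le-1})$. Since $N_0=0$, the module $N^{\le0}$ is obtained from $N^{\le-1}$ by killing weight zero. By \eqref{eq:weightzero} there is a functorial triangle
\begin{equation}\label{eq:step}
  F^Rc\otimes_A\Gamma\to N^{\le-1}\to N^{\le0},
\end{equation}
and $\lambda$ takes its first arrow to the counit. Hence $\Theta(N)\simeq Tc$. For $N=N'(1)$ we have $c=\rho\Theta(N')$, so
\[
  \Theta\circ(1)\simeq T\rho\circ\Theta.
\]
The category $\mathcal N$ is the increasing union of the twists of its subcategory of modules of weights $\le0$, and $T\rho$ is invertible. So $\Theta$ extends to $\mathcal N$ with the same property. By the relation, $\Theta\circ\langle1\rangle\simeq\sigma\circ\Theta$. An action of $\Z$ is determined by its generator, so $\Theta$ is equivariant and induces a morphism of graded dg algebras
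\[
  \theta\colon\bigoplus_k\RHom_\Gamma(A,A\langle k\rangle)\to\bigoplus_k\RHom(E,\sigma^kE)=\Lambda^\infty.
\]
The source vanishes in negative weights, and in weight zero $\theta$ is the inclusion of $A$. It remains to show that $\theta$ is an isomorphism in positive weights.

Let $N$ have weights $\le-1$ and let $a\in D(A)$. Neither $N^{>0}$ nor $N^{\le-1}$ has nonzero morphisms to shifts of $a$. So \eqref{eq:step} gives $\RHom_\Gamma(N,a)=\RHom_A(F^Rc[1],a)$. The functor $\Theta$ sends $\varphi\colon F^Rc[1]\to a$ to the composition $Tc\to FF^Rc[1]\to Fa$. Under the adjunction $\RHom(Tc,Fa)=\RHom(F^LTc,a)$ this is composition with the isomorphism \eqref{eq:AL}. Taking $N=A(k)$ with $k>0$ and $a=A$ finishes the proof.
\end{proof}

We need an explicit model of this duality. Give the summand $\RHom(E_i,\rho^kE_j)$ of $\Gamma$ the \emph{height} $kr+j-i$. Then $\Gamma=\I\oplus\Gamma_+$, where $\Gamma_+$ has positive height. Adjoining finitely many free generators in each height, we replace $\Gamma$ by a quasi-isomorphic $R$-algebra of the same shape which is finite-dimensional in each weight.

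Let $B$ be the bar construction of $\Gamma$ over $\I$, the tensor coalgebra on $\Gamma_+[1]$. Let $\Omega$ be its graded dual, with the part of weight $k$ shifted by $[2k]$. This is a tensor algebra with a differential, and it computes $\bigoplus_k\RHom_\Gamma(\I,\I\langle k\rangle)$. The modules $\I$ and $A$ both generate $D(A)\subset\mathcal N$. By Lemma~\ref{lem:koszul} there is a perfect generator $G$ of the derived category of $\Omega_0$ such that
\begin{equation}\label{eq:morita}
  \Lambda\simeq\REnd_\Omega(G\otimes_{\Omega_0}\Omega).
\end{equation}
In particular $\Lambda$ and $\Omega$ have the same Hochschild cohomology.

For $p\in W^\vee$ let $s_p$ be the coderivation of $B$ which inserts the central cocycle $p\in\Gamma_1$ in all possible places. These operators anticommute with each other and with the differential. Their duals $\delta_p$ are derivations of $\Omega$ of weight $-1$ and degree $1$, and so define classes in $\HH^2(\Lambda)_{-1}$.

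\begin{lemma}\label{lem:HHnegative}
For $w>0$ we have $\HH^j(\Lambda)_{-w}=0$ if $j<2w$. The map $p\mapsto\delta_p$ is an isomorphism $W^\vee\simeq\HH^2(\Lambda)_{-1}$.
\end{lemma}

\begin{proof}
The Hochschild complex of $\Gamma$ is $\Hom_{\I^e}(B,\Gamma)$. Since $\Omega$ is a tensor algebra, its two-term bimodule resolution gives the complex $\Hom_{\I^e}(\Gamma^\vee,\Omega)$ for the Hochschild cohomology of $\Omega$. Transposition identifies the two complexes up to our shifts, so
\[
  \HH^j(\Omega)_{-w}\simeq\HH^{j-2w}(\Gamma)_w.
\]
The derivation $\delta_p$ evaluates the generators of $\Omega$ on $p$, so it corresponds to $p\in\HH^0(\Gamma)_1$. Now apply Lemma~\ref{lem:HHpositive} to $\Gamma$.
\end{proof}

\subsection{The universal deformation}
Let $x_i$ and $p_i$ be dual bases of $W$ and $W^\vee$. Define dg algebras over $\Sym W$ by
\[
  \tO=\Big(\Omega\otimes\Sym W,\ d+\sum x_i\delta_{p_i}\Big),\qquad\tL=\REnd_{\tO}(G\otimes_{\Omega_0}\tO).
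\]
They are Morita equivalent, $\tL_0=A$, and $\tL/(W)\simeq\Lambda$ by \eqref{eq:morita}.

\begin{lemma}\label{lem:tor}
Let $W_0\subset W$ be a subspace and $\Lambda'=\tL/(W_0)$. Then $A\otimes_{\Lambda'}A$ and $\Gamma\otimes_RR/(W_0^\perp)$ are nonzero in the same weights.
\end{lemma}

\begin{proof}
By Morita equivalence we may replace the first complex by $\I\otimes_{\Omega'}\I$, where $\Omega'=\tO/(W_0)$. Choose the bases so that $p_1,\ldots,p_j$ span $W_0^\perp$. Then $\Omega'=\Omega[x_1,\ldots,x_j]$.

Consider the bar resolution $B\otimes_\I\Gamma$ of $\I$. Its differential contains a term moving the last letter of a word into $\Gamma$. Because of this term, its commutator with $s_p\otimes1$ is multiplication by $p$ on $\Gamma$, up to a sign $\epsilon$ independent of $p$. Dually, we have a resolution $(\Omega\otimes_\I\Gamma^\vee,d)$ of $\I$ with $[d,\delta_p]=\epsilon p$. Take exterior variables $\xi_1,\ldots,\xi_j$ of weight one and degree $-1$, and consider
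\[
  \Omega'\otimes_\I\Gamma^\vee\otimes{\textstyle\bigwedge}(\xi_1,\ldots,\xi_j),\qquad
  d+\sum x_i\delta_{p_i}+\sum x_i\frac{\partial}{\partial\xi_i}-\epsilon\sum\xi_ip_i.
\]
The sum of the first two terms squares to $\epsilon\sum x_ip_i$, the sum of the last two squares to $-\epsilon\sum x_ip_i$, and the two sums anticommute. So this is a dg module over $\Omega'$. Filtering the generators by height shows that it is semi-free.

Filter it by the total degree in $x$ and $\xi$. The filtration is finite in each weight, and the associated graded complex is the tensor product of $\Omega\otimes_\I\Gamma^\vee$ with the Koszul resolution of $\k$ over $\k[x_1,\ldots,x_j]$. Hence our module resolves $\I$. Applying $\I\otimes_{\Omega'}-$ leaves $\Gamma^\vee\otimes\bigwedge(\xi)$ with the differential $d-\epsilon\sum\xi_ip_i$. This is dual to the Koszul complex of $p_1,\ldots,p_j$ on $\Gamma$.
\end{proof}

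\begin{corollary}\label{cor:tor}
Let $f\colon Y\to\P(W)$ be the morphism given by $|M|$.
\begin{enumerate}
\item The complex $A\otimes_{\tL}A$ has weights $\le l$.
\item If $[x]\in f(Y)$, then the weights of $A\otimes_{\tL/x}A$ are unbounded.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\Gamma^\infty\otimes_R\k=0$, the complex $\Gamma\otimes_R\k$ is a shift of the Koszul complex of $l$ elements on $\Cone(\Gamma\to\Gamma^\infty)$. This cone has weights $\le0$, which gives (1). In large weights $\Gamma\otimes_RR/(x^\perp)$ is the derived fiber at $[x]$ of $f_*\mathrm R\mathcal{E}nd(\Phi E)$. The support of this complex is $f(Y)$ by Lemma~\ref{lem:generation}, which gives (2).
\end{proof}

\subsection{Lifting the linear forms}
So far $\tL$ is linear only over $\Sym W$. The next step produces the projective space $\P(V)$.

\begin{proposition}\label{prop:lift}
We have $\HH^{<0}(\tL/\Sym W)=0$. The space $V^\vee:=\HH^0(\tL/\Sym W)_1$ fits into an exact sequence
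\[
  0\to W\to V^\vee\to U^\vee\to0.
\]
\end{proposition}

\begin{proof}
We compute with $\tO$. The weight $w$ part of its relative Hochschild complex is
\[
  \prod_{b\ge0}C^*(\Omega)_{w-b}\otimes\Sym^bW,
\]
with the Hochschild differential of $\Omega$ perturbed by $\sum x_i[\delta_{p_i},-]$. The filtration by $b$ is complete. By Lemmas~\ref{lem:HHpositive} and~\ref{lem:HHnegative} its graded pieces have no negative cohomology, which proves the first claim.

Let $w=1$. By the same lemmas, the graded pieces have cohomology $U^\vee$ (for $b=0$) and $W$ (for $b=1$) in degree zero. In degree one they have no cohomology for $b\ge2$. So the only obstructions to lifting $u\in U^\vee$ are the Gerstenhaber brackets
\[
  [u,\delta_p]\in\HH^1(\Lambda)_0=\k\cdot e,
\]
where $e$ is the Euler derivation. Write $[u,\delta_p]=ce$. The element $u$ is odd for the bracket, and $[u,u]\in\HH^{-1}(\Lambda)=0$. The Jacobi identity gives
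\[
  0=[u,[u,\delta_p]]=c[u,e]=\pm cu.
\]
Hence $c=0$ for $u\neq0$, and $u$ lifts.
\end{proof}

By Lemma~\ref{lem:center} we may regard $\tL$ as an algebra over $S=\Sym V^\vee$. By the same lemma the quasi-isomorphism $\tL/(W)\simeq\Lambda$ can be made linear over $S/(W)=\Sym U^\vee$. In particular $\tL\otimes_S\k$ has finite-dimensional cohomology, so $\tL$ is perfect over $S$. By \eqref{eq:index} it has index $l$. Put
\[
  \mA=D(\P(V),\tL).
\]
By Lemma~\ref{lem:regular} and Corollary~\ref{cor:tor}(1), this is a rectangular Lefschetz category of length $l$ with center $D(A)$. It is proper and has a full exceptional collection, so it is smooth. Its base change to $\P(U)$ is $D(\P(U),\Lambda)=D(X)$ by Lemma~\ref{lem:generation}, and the restriction functor on the center is $F$. Thus $(\mA,W)$ is a Lefschetz extension of $(X,L,E_\bullet)$ with coordinate algebra $\tL$.

\subsection{The dual section}
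We now identify $\mA^\natural_{\P(W)}$ with $D(Y)$.

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(1)}]
By Theorem~\ref{thm:hpd}, the functor $\Phi\psi\colon\mA^\natural_{\P(W)}\to D(Y)$ is an equivalence. Comparing Proposition~\ref{prop:necessary} with the relation, we see that it takes the twist by $\O_{\P(W)}(1)$ to the twist by $M$.

Transport the $\P(W)$-linear structure to $D(Y)$. As a category with an action of $\Z$, this is the category of $\mathbb G_m$-equivariant perfect complexes on $Y^\circ$. Its graded Hochschild cohomology vanishes in negative degrees and is $\bigoplus_kH^0(M^k)$ in degree zero. By Lemma~\ref{lem:center} the linear structure is given by a linear map $W^\vee\to H^0(M)$. This linear system has no base points, since the Koszul complex of $\P(W)$ acts by zero. So the structure comes from a morphism $f'\colon Y\to\P(W)$ with $f'^*\O(1)=M$.

We claim that $W^\vee\to H^0(M)$ is an isomorphism. This is clear if $l=1$. Let $l\ge2$ and $[x]\in f(Y)$. The algebra $\tL/x$ has index $l-1$. By Corollary~\ref{cor:tor}(2) and Lemma~\ref{lem:regular}, the corresponding hyperplane section of $\mA$ is not generated by $l-1$ twists of the center. So the fiber of $\mA^\natural$ at $[x]$ is nonzero, that is, $[x]\in f'(Y)$. Hence $f'(Y)$ contains $f(Y)$ and lies in no hyperplane. The map $W^\vee\to H^0(M)$ is therefore injective, and the dimensions agree.

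Finally, $\mA^\natural$ is rectangular of length $\dim V-l=h^0(L)$. By Proposition~\ref{prop:necessary} the restriction functor from its center $D(A)$ to $D(Y)$ is $\Phi F$. So $(\mA^\natural,W^\perp)$ is a Lefschetz extension of $(Y,M,\Phi E_\bullet)$.
\end{proof}

\subsection{Uniqueness}
Let $(\mA',W')$ be a Lefschetz extension of $(X,L,E_\bullet)$ of length $m$ over $\P(V')$, and let $\Lambda'$ be its coordinate algebra. Since $\mA'$ is proper, $\Lambda'$ is perfect over $\Sym V'^\vee$. We have $\mA'=D(\P(V'),\Lambda')$, and semiorthogonality says that $\Lambda'$ has index $m$. By \eqref{eq:index} the quotient $\Lambda'/(W')$ has index $0$. Its weight zero part is $A$, so it is $\Lambda$. In other words, $\Lambda'$ is a graded deformation of $\Lambda$ over $\Sym W'$.

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(2)}]
By Lemma~\ref{lem:HHnegative}, the first order class of this deformation lies in $\HH^2(\Lambda)_{-1}\otimes W'=\Hom(W,W')$. Denote it by $\kappa$. The deformation $\tL\otimes_{\Sym W}\Sym W'$ induced by $\kappa$ has the same class. The obstruction to extending an isomorphism of two graded deformations from order $b-1$ to order $b$ lies in $\HH^2(\Lambda)_{-b}\otimes\Sym^bW'$. This vanishes for $b\ge2$ by Lemma~\ref{lem:HHnegative}. Only finitely many orders contribute to each weight, so the deformations are isomorphic.
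\end{proof}

\begin{lemma}\label{lem:cone}
If $\kappa$ is an isomorphism, then $\mA'\simeq\mA$ as Lefschetz categories, compatibly with an isomorphism $V'\simeq V$. If $\kappa$ is not surjective, then $\mA'$ is a cone, and the fiber of its dual vanishes at every point of $\P(W')\setminus\P(\im\kappa)$.
\end{lemma}

\begin{proof}
In the first case $\Lambda'\simeq\tL$ over $\Sym W$. The action of $V'^\vee$ gives a map $V'^\vee\to\HH^0(\tL/\Sym W)_1=V^\vee$. It is an isomorphism on the subspace $W'$ and on the quotient $U^\vee$, hence an isomorphism. By Lemma~\ref{lem:center} the two algebras are quasi-isomorphic over $S$.

In the second case let $x\in W'\setminus\im\kappa$. Then $\Lambda'\simeq\Lambda''[x]$ with $\Lambda''=\Lambda'/x$. So $A\otimes_{\Lambda'}A$ is the tensor product of $A\otimes_{\Lambda''}A$ with an exterior algebra on one generator of weight one. The former has weights $\le m$ by Lemma~\ref{lem:regular}, so the latter has weights $\le m-1$. By the same lemma the hyperplane section is generated by $m-1$ twists of the center.
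\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(3)}]
For $\mA'$ the map $\kappa$ is surjective by Lemma~\ref{lem:cone}, and its source and target have the same dimension. So $\mA'\simeq\mA$.

The hypothesis of the theorem is symmetric in $X$ and $Y$, since the relation implies $\rho\,T\,(T^{-1}\sigma T)\simeq[2]$. Hence $(Y,M,\Phi E_\bullet)$ has a universal extension $\mB$ of length $h^0(L)$, and $\mB'\simeq\mB$.

It remains to compare $\mB$ with the extension $(\mA^\natural,U)$, which has the same length. The dual of $\mA^\natural$ is $\mA$. Its fibers are nonzero along the image of $X$, and this image spans $\P(U)$. By Lemma~\ref{lem:cone} the map $\kappa$ for $\mA^\natural$ is surjective. So it is an isomorphism, and $\mA^\natural\simeq\mB$.
\end{proof}

\begin{remark}
The condition in part (3) is harmless for varieties. Suppose that $\mA'=D(Z)$ is a cone, where $Z$ is smooth and $\O_Z(1)$ is ample. As in Lemma~\ref{lem:HHpositive}, the ring $\HH^0(\Lambda')_{\ge0}$ is the section ring of $Z$. The bracket with $\partial/\partial x$ is a nonzero derivation of it of weight $-1$. By Wahl's theorem \cite{Wa}, $(Z,\O_Z(1))$ is a projective space with its hyperplane bundle.
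\end{remark}

\section{The ambient Fano variety}\label{sec:fano}

In this section we prove Corollary~\ref{cor:fano}. Let $R_X=\bigoplus_kH^0(X,L^k)$ and $d=n+l+1$. The variety $\widetilde X$ will be the projective spectrum of the center $Z$ of $\tL$.

\begin{lemma}
The algebra $\tL$ is concentrated in degree zero and is a Cohen--Macaulay $S$-module of dimension $d$. Its center $Z$ is a normal domain with rational singularities.
\end{lemma}

\begin{proof}
By the assumptions and Serre duality, $\Lambda$ is the ordinary algebra $\bigoplus_{k\in\Z}\Hom(E,E\otimes L^k)$, and $\Ext^i(E,E\otimes L^k)=0$ for $0<i<n$ and all $k$. So $\Lambda$ is Cohen--Macaulay of dimension $n+1$, with canonical module $\Lambda$. It is an order in a matrix algebra over the fraction field of $R_X$. In particular it is prime, with center $R_X$.

Since the derived quotient $\tL/(W)$ is $\Lambda$, the algebra $\tL$ is concentrated in degree zero and flat over $\Sym W$. It is therefore Cohen--Macaulay of dimension $d$, and its canonical module is free of rank one on each side. It is prime, because its $(W)$-adic associated graded ring is a polynomial ring over $\Lambda$. By Corollary~\ref{cor:tor}(1) the simple graded modules have finite projective dimension, so $\tL$ has finite global dimension.

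Let $P\subset Z$ be a graded Noether normalization. Then $\tL$ is free over $P$ and $\Hom_P(\tL,P)\simeq\tL$. For any simple module $N$ the group $\Ext^i_{\tL}(N,\tL)=\Ext^i_P(N,P)$ is nonzero exactly for $i=d$. Thus all simple modules have projective dimension $d$. A prime affine algebra which is finite over its center and has this property is called homologically homogeneous. By the theorem of Stafford and Van den Bergh \cite[Th.~1.1]{SV}, its center is normal with rational singularities.
\end{proof}

\begin{lemma}
We have $Z/(W)=R_X$.
\end{lemma}

\begin{proof}
Since $Z$ is normal, the normalized reduced trace is a $Z$-linear projection $t\colon\tL\to Z$. So $\overline Z=Z/(W)$ embeds into the center $R_X$ of $\Lambda$, and $R_X$ is finite over $\overline Z$. The ideal $\mathfrak p=(W)\subset Z$ is prime of height $l$ and has $l$ generators. Hence $Z_\mathfrak p$ is regular, and the Cohen--Macaulay module $\tL_\mathfrak p$ is free. Its closed fiber is a matrix algebra over the fraction field of $R_X$, which is separable over the residue field. So $\tL_\mathfrak p$ is separable over its center, that is, an Azumaya algebra. It follows that $\overline Z$ and $R_X$ have the same fraction field, and that $t$ induces the normalized reduced trace $\Lambda\to\overline Z$. This trace is the identity on $R_X$, so $R_X\subset\overline Z$.
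\end{proof}

The ring $Z$ is Cohen--Macaulay, so a basis of $W$ is a regular sequence in it. The quotient $R_X$ has canonical module $R_X$. Therefore $Z$ is Gorenstein with canonical module $Z(-l)$. As $Z$ is finite over $S$, the sheaf $\O(1)$ on $\widetilde X=\operatorname{Proj}Z$ is an ample line bundle, and $\omega_{\widetilde X}\simeq\O(-l)$. Gorenstein rational singularities are canonical. This proves the first claim of Corollary~\ref{cor:fano}.

Now cut $\widetilde X$ by $l-1$ general elements of $W$. The result is smooth along its Cartier divisor $X$, and has canonical singularities elsewhere by Bertini's theorem. It is a Fano variety of dimension $n+1$ in which $X$ is an anticanonical divisor. Canonical Fano varieties of a given dimension are bounded \cite{Bi}, and hence so are their anticanonical divisors. The corollary is proved.

\section{Questions}\label{sec:questions}

\subsection{Non-rectangular decompositions}
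Theorem~\ref{thm:A} allows non-rectangular decompositions, but our universal property does not. For $\mathrm{Gr}(2,2n)$ the expected partner of a Calabi--Yau linear section is a proper component of a resolved Pfaffian hypersurface. That component is not linear over $\P(W)$, so the construction of $\Gamma$ has to be changed. Is there a version of Theorem~\ref{thm:B}(3) in this setting? It could reduce the conjecture of \cite{Pi} to a statement about one linear section, once the linearity of the candidate category is known.

\subsection{Irregular varieties}
The assumption $H^1(\O_X)=0$ served only to compute $\HH^1(\Lambda)_0$. Without it the brackets $[u,\delta_p]$ in Proposition~\ref{prop:lift} take values in a larger space, and our argument for their vanishing does not apply. Does the relation \eqref{eq:relation} still force them to vanish? For elliptic curves this would lead to a similar description of del Pezzo varieties and their duals.

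\end{document}
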